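\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{Decomposing Conditional Independence Varieties\\ via Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
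\maketitle

\begin{abstract}
Alexandersson, Alexandr, Liwski, Mohammadi and Semnani decomposed the determinantal
variety of a conditional independence model with one hidden variable. We give short
proofs of their three main theorems, including all the formulas for equations,
dimensions and degrees. The method is to enlarge the span of a set of vectors to a
subspace of the largest permitted dimension, and to use that subspace as a parameter.
No perturbations, matrix normal forms, Gr\"obner bases or lattice paths are needed.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
For discrete random variables, a conditional independence (CI) statement bounds the
ranks of certain slices of the probability table. Several such statements usually
define a reducible variety, and its components describe the different ways in which
the statements can hold together. One therefore wants to list the components and to
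know their equations, dimensions and degrees.

\paragraph{The model.}
Let $X,Y_1,Y_2$ be observed variables with $d,k,\ell$ states, and let $H$ be a hidden
variable with $t-1$ states. The model studied in~\cite{AALMS} is
\[
X\mathrel{\perp\!\!\!\perp}Y_1\mid Y_2,
\qquad
X\mathrel{\perp\!\!\!\perp}Y_2\mid\{Y_1,H\}.
\]
We assume $2\le t\le\min(d,\ell)$ and write $r=t-1$ throughout.

\subsection{Definitions}

The definitions are those of~\cite{AALMS}, except that we write $(i,c)\in[k]\times[\ell]$
for the position numbered $i+k(c-1)$ there. All closures are Zariski closures.

\subsubsection{Algebraic formulation}

\begin{definition}
An \emph{array} is a $k\times\ell$ table $\gamma=(\gamma_{ic})$ of vectors in $\CC^d$.
The \emph{CI variety} $V_\Delta$ consists of the arrays in which every column spans a
space of dimension at most $1$ and every row spans a space of dimension at most $r$.
\end{definition}

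For $\lambda\in\CC^{k\times\ell}$ and $y=(y_1,\dots,y_\ell)\in(\CC^d)^\ell$, let
$\lambda\cdot y$ be the array $(\lambda_{ic}y_c)$. For $S\subseteq[k]\times[\ell]$, put
\[
\Lambda_S=\{\lambda\in\CC^{k\times\ell}:\lambda_{ic}=0\text{ for all }(i,c)\in S\},
\qquad
S_i=\{c\in[\ell]:(i,c)\notin S\}.
\]
The set $S$ is \emph{admissible} if $|S_i|\ge r$ for all $i$ and
$S_1\cup\dots\cup S_k=[\ell]$. An \emph{$S$-representative} $T$ is a choice of one
position outside $S$ in each column. We write $\gamma_T\in(\CC^d)^\ell$ for the tuple
of entries of $\gamma$ in these positions.

\subsubsection{Matroid definitions}

For $y\in(\CC^d)^\ell$ and $D\subseteq[\ell]$, put $y_D=(y_c:c\in D)$. The \emph{rank}
of $D$ is $\rk y_D=\dim\Span y_D$, and $D$ is a \emph{flat} of $y$ if
$y_c\notin\Span y_D$ for all $c\notin D$.

\begin{definition}
Let $S$ be admissible.
\begin{itemize}
\item $F_S$ is the set of tuples $y$ of $\ell$ nonzero vectors for which every $S_i$ is
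a flat of rank $r$.
\item $U_S$ is the set of $\gamma\in V_\Delta$ that vanish exactly on $S$ and have
$\gamma_T\in F_S$ for one, and hence every, $S$-representative $T$. Its closure is $V_S$.
\end{itemize}
\end{definition}

\subsection{Contributions}

We are concerned with the following problem.

\begin{question}\label{q}
What are the irreducible components of $V_\Delta$?
\end{question}

It was solved for $t=\ell$ in~\cite{CMR}, for $t=3$ in~\cite{CMM}, and for $k=2$, $d=t$
in~\cite{ADFMSY}. A related model with two hidden variables is treated in~\cite{Liwski}.
The most general answers that we know are Theorems A, B and C of~\cite{AALMS}, which we
restate below. The theorems are theirs, and our contribution is a simpler proof.

\paragraph{Outline of the strategy.}
We replace three parts of the argument in~\cite{AALMS}.
\begin{itemize}
\item There, a point of $V_\Delta$ is moved into some $U_S$ by three rounds of
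perturbation. We extend the span of each row to an $r$-dimensional space and read off
$S$, without moving the point.
\item For $k=2$, the equations of the components are found there from block
factorizations in three cases, and the dimensions from a separate analysis of a group
action. We obtain equations, irreducibility and dimension from one vector bundle. The
case analysis becomes the choice of four subspaces in Lemma~\ref{lem:bundle}.
\item The degree of $V_\emptyset$ is computed there through a Gr\"obner basis,
Cohen--Macaulayness, transversals of two hypergraphs and non-intersecting paths. We
compute it by one push-forward to a Grassmannian, for all $k$ at once.
\end{itemize}

\paragraph{Relation to earlier methods.}
From~\cite{AALMS} we keep the map $(\lambda,y)\mapsto\lambda\cdot y$, the use of
representatives and flats to obtain equations and irredundancy, and the rank
inequalities~\eqref{eq:Z} together with their comparison at a test point. Passing from
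$Z$ to $\Lambda_S\cdot Z$ is a case of Sullivant's toric fiber product~\cite{Sullivant}.
Presenting a rank locus as the image of a vector bundle is Kempf's technique of
collapsing~\cite{Kempf}, applied to quiver loci in~\cite{Reineke,KS}. The Schur
polynomial in Section~\ref{sec:degree} and the identity~\eqref{eq:schur} occur in the
computation by Conca, De Negri and Gorla of the multidegree of a generic determinantal
ring~\cite[\S3]{CDG}.

\paragraph{The results.}
The first theorem reduces Question~\ref{q} to the varieties $F_S$.

\begin{main}\label{A}
The irreducible components of the nonempty $V_S$, for $S$ admissible, form an
irredundant irreducible decomposition of $V_\Delta$. For each admissible $S$:
\begin{enumerate}
\item The map $Z\mapsto\Lambda_S\cdot Z$ is a bijection from the components of
$\overline{F_S}$ to those of $V_S$.
\item We have $\dim(\Lambda_S\cdot Z)=\dim Z+\ell(k-1)-|S|$.
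\item If $Z$ is the zero set of $f_1,\dots,f_n$, then $\Lambda_S\cdot Z$ is the zero set
of the coordinates of the entries in $S$, the $2$-minors formed within each column from
the entries outside $S$, and the polynomials $f_m(\gamma_T)$ for all $m$ and all
$S$-representatives $T$.
\end{enumerate}
\end{main}

\begin{main}\label{B}
Let $t=\ell$, and let $\mathcal R$ be the family of sets $S$ that have exactly one
position in each row and contain no whole column. The components of $V_\Delta$, listed
without repetition, are $V_\emptyset$, of dimension $\ell(k+d)-d-1$, and the $V_S$ with
$S\in\mathcal R$, of dimension $\ell(k+d-1)-k$.
\end{main}

For $k=2$ and an admissible $S\ne\emptyset$, put $A=S_1$, $B=S_2$, and
\[
u=|B\setminus A|,\qquad v=|A\setminus B|,\qquad w=|A\cap B|=\ell-u-v .
\]
Define $x(S)=\max\{\min(1,w),\,r-u,\,r-v,\,2r-d\}$ and
\[
\mathcal M(S)=
\begin{cases}
\{j:x(S)\le j\le\min(w,t-2)\}&\text{if }x(S)\le w,\\
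\{x(S)\}&\text{if }x(S)>w.
\end{cases}
\]
Let $\Gamma_D$ be the $d\times2|D|$ matrix of coordinates of the vectors $\gamma_{ic}$
with $c\in D$, and let $I_s$ denote the ideal of $s$-minors. Set
\[
J_{S,j}=\langle\gamma_{ic}:(i,c)\in S\rangle+\sum_{c=1}^{\ell}I_2(\Gamma_{\{c\}})
+I_t(\Gamma_A)+I_t(\Gamma_B)+I_{j+1}(\Gamma_{A\cap B})+I_{2t-j-1}(\Gamma_{[\ell]}).
\]

\begin{main}\label{C}
Let $k=2$.
\begin{enumerate}
\item The components of $V_\Delta$, listed without repetition, are $V_\emptyset$ and the
$V(J_{S,j})$ with $S\ne\emptyset$ admissible and $j\in\mathcal M(S)$. The dimension of
$V(J_{S,j})$ is
\begin{equation}\label{eq:dim}
d(2r-j)+(r-1)(u+v)+jw-\bigl(j^2+2(r-j)^2+2j(r-j)\bigr)+\ell .
\end{equation}
\item We have $\dim V_\Delta=\max\{\delta,\ r(d+\ell-r)+\ell\}$, where
\[
\delta=\begin{cases}d\ell+2r-\ell&\text{if }\ell<2r,\\
r(2d-2r+\ell)&\text{if }\ell\ge2r.\end{cases}
\]
\item Put $D(n)=\det\bigl[\binom{d+n-a-b}{d-a}\bigr]_{a,b=1}^{r}$ and
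\[
\alpha=\sum_{u=r}^{\ell-r}\binom{\ell}{u}D(u)D(\ell-u),
\qquad
\beta=\binom{\ell}{r}\binom{r}{2r-\ell}d^{\,2r-\ell}.
\]
Then
\[
\deg V_\Delta=
\begin{cases}
\alpha\,\one_{r(d-r)\ge\ell}+\deg(V_\emptyset)\,\one_{r(d-r)\le\ell}
&\text{if }\ell>2r,\\
\beta\,\one_{(d-t)(\ell-t)+d-1\ge\ell}
+\deg(V_\emptyset)\,\one_{(d-t)(\ell-t)+d-1\le\ell}
&\text{if }\ell\le2r.
\end{cases}
\]
\item Let $h_m$ be the complete homogeneous symmetric polynomial of degree $m$, and put
\[
\mathcal G(z_1,\dots,z_\ell)=\prod_{c=1}^{\ell}z_c^{\min(c,r)}\cdot
\det\bigl[h_{d-a}(z_b,\dots,z_\ell)\bigr]_{a,b=1}^{r}.
\]
Then $\deg V_\emptyset=(\partial_{z_1}\cdots\partial_{z_\ell}\mathcal G)(1,\dots,1)$.
For $d=t$ this equals $d^{\,d-1}(d-1)^{\ell-d+1}\binom{\ell}{d-1}$.
\end{enumerate}
\end{main}

\paragraph{Outline of the paper.}
Section~\ref{sec:general} proves Theorems~\ref{A} and~\ref{B}. Sections~\ref{sec:two},
\ref{sec:dim} and~\ref{sec:degree} prove Theorem~\ref{C}, treating in turn the
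components, the dimension and the degree. We use no result of~\cite{AALMS}. The
textbook facts that we need are stated where they are used.

\section{General decomposition theorem}\label{sec:general}

In this section we describe the components of each $V_S$ and then show that together
they are the components of $V_\Delta$. For admissible $S$, consider the closed set
\[
N_S=\{y\in(\CC^d)^\ell:\rk y_{S_i}\le r\text{ for all }i\}.
\]
The set $F_S$ is open in $N_S$, since it is given there by the conditions $y_c\neq0$ for
all $c$, $\rk y_{S_i}\ge r$ for all $i$, and $\rk y_{S_i\cup\{c\}}>r$ for $c\notin S_i$.
The variety $N_\emptyset$ of $d\times\ell$ matrices of rank at most $r$ is irreducible of
dimension $r(d+\ell-r)$ \cite[Chapter~1]{BV}. As $F_\emptyset$ is nonempty, it follows
that $\overline{F_\emptyset}=N_\emptyset$.

\subsection{The components of \texorpdfstring{$V_S$}{VS} and their equations}

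\begin{lemma}\label{lem:lift}
Let $S$ be admissible and let $Z$ be a component of $\overline{F_S}$. An array $\gamma$
lies in $\Lambda_S\cdot Z$ if and only if it vanishes on $S$, its columns have rank at
most one, and $\gamma_T\in Z$ for every $S$-representative $T$. In particular,
$\Lambda_S\cdot Z$ is closed.
\end{lemma}

\begin{proof}
Call $(a_1y_1,\dots,a_\ell y_\ell)$, with $a\in\CC^\ell$, a rescaling of $y$. The
rescalings with $a\in(\CC^*)^\ell$ preserve $F_S$, so all rescalings preserve
$\overline{F_S}$. The image of $\CC^\ell\times Z$ is then an irreducible subset of
$\overline{F_S}$ containing $Z$, so it equals $Z$. Since $(\lambda\cdot y)_T$ is a
rescaling of $y$, the conditions are necessary.

If they hold, choose $T$ so that it picks a nonzero entry in every nonzero column.
Then $\gamma=\lambda\cdot\gamma_T$ for some $\lambda\in\Lambda_S$.
\end{proof}

\begin{proposition}\label{prop:VS}
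Statements 1--3 of Theorem~\ref{A} hold.
\end{proposition}

\begin{proof}
Statement 3 is Lemma~\ref{lem:lift}. Fix an $S$-representative $T$. The matrices
$\lambda$ that vanish exactly on $S$ and equal $1$ on $T$ form a torus $\Lambda^*$ of
dimension $\ell(k-1)-|S|$. The map
\[
\Lambda^*\times F_S\longrightarrow U_S,\qquad(\lambda,y)\longmapsto\lambda\cdot y,
\]
is an isomorphism: we recover $y$ as $\gamma_T$, and $\lambda_{ic}$ as the ratio of
$\gamma_{ic}$ to the nonzero vector $y_c$. So the components of $U_S$ are the sets
$\Lambda^*\cdot(Z\cap F_S)$, one for each $Z$, and they have the dimensions in
statement 2.

It remains to take closures. As $Z\cap F_S$ is stable under $(\CC^*)^\ell$, dropping the
condition $\lambda=1$ on $T$ does not change $\Lambda^*\cdot(Z\cap F_S)$. This set is
therefore the image of a dense subset of $\Lambda_S\times Z$, and so it is dense in the
closed set $\Lambda_S\cdot Z$.
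\end{proof}

In particular, $V_S=\Lambda_S\cdot\overline{F_S}$, and $V_\emptyset$ is irreducible with
\begin{equation}\label{eq:empty}
V_\emptyset=\Lambda_\emptyset\cdot N_\emptyset,
\qquad
\dim V_\emptyset=r(d+\ell-r)+\ell(k-1).
\end{equation}

\subsection{Decomposition into the varieties \texorpdfstring{$V_S$}{VS}}

\begin{proof}[Proof of Theorem~\ref{A}]
\textbf{Covering.} Each $V_S$ lies in $V_\Delta$, and $0\in V_\emptyset$. Let
$0\ne\gamma\in V_\Delta$. For each $c$, let $y_c$ be a nonzero entry of $\gamma$, taken
from column $c$ if that column has one. Then $\gamma=\lambda\cdot y$ for some $\lambda$.
If $\rk y\le r$, then $\gamma\in V_\emptyset$ by~\eqref{eq:empty}.

Suppose $\rk y>r$. The span of row $i$ is generated by some of the $y_c$ and has
dimension at most $r$. Adjoin further vectors $y_c$ until it becomes a space $W_i$ of
dimension $r$, and put
\[
S=\{(i,c):y_c\notin W_i\}.
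\]
By construction each $S_i$ is a flat of $y$ of rank $r$. Each $y_c$ is an entry of some
row, so the $S_i$ cover $[\ell]$. Thus $S$ is admissible and $y\in F_S$. Finally,
$\lambda_{ic}y_c\in W_i$ forces $\lambda\in\Lambda_S$, so $\gamma\in V_S$.

\textbf{Irredundancy.} Suppose that a component of $V_S$ lies in a component
$\Lambda_{S'}\cdot Z'$ of $V_{S'}$. It suffices to show that $S=S'$. Choose
$\gamma\in U_S$ in the first component. It vanishes on $S'$, so $S'\subseteq S$. An
$S$-representative $T$ is then also an $S'$-representative, and Lemma~\ref{lem:lift}
gives $\gamma_T\in F_S\cap N_{S'}$. For this tuple, $S_i$ is a flat of rank $r$ contained
in the set $S'_i$ of rank at most $r$. Hence $S_i=S'_i$ for all $i$.
\end{proof}

\subsection{Example: the case \texorpdfstring{$t=\ell$}{t=l}}

\begin{proof}[Proof of Theorem~\ref{B}]
Here $\ell=r+1$. If $\rk y=r$, the only flat of rank $r$ is $[\ell]$. If $\rk y=r+1$,
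the flats of rank $r$ are all the $r$-subsets of $[\ell]$. So for $S\ne\emptyset$ the set
$F_S$ is empty unless $S\in\mathcal R$, and in that case it consists of all linearly
independent tuples. It is then irreducible of dimension $d\ell$, and $|S|=k$. Now apply
Theorem~\ref{A} and~\eqref{eq:empty}.
\end{proof}

\section{Irreducible decomposition for \texorpdfstring{$k=2$}{k=2}}\label{sec:two}

In this section $k=2$ and $S\ne\emptyset$ is admissible, so $u+w\ge r$ and $v+w\ge r$.
By Theorem~\ref{A}, our task is to decompose $\overline{F_S}$. For $x(S)\le j\le r-1$,
define the closed set
\begin{equation}\label{eq:Z}
Z_j=\{y\in(\CC^d)^\ell:\ \rk y_A\le r,\ \ \rk y_B\le r,\ \ \rk y_{A\cap B}\le j,\ \
\rk y\le2r-j\}.
\end{equation}

\subsection{Irreducibility of the varieties \texorpdfstring{$Z_j$}{Zj}}

Consider the triples $(K,W_1,W_2)$ of subspaces of $\CC^d$ with dimensions $j,r,r$ and
$K\subseteq W_1\cap W_2$. They form a bundle over $\Gr(j,d)$ with fiber
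$\Gr(r-j,d-j)^2$. Let $E_j$ be the vector bundle on this variety with fiber
\[
W_1^{A\setminus B}\times K^{A\cap B}\times W_2^{B\setminus A}\subseteq(\CC^d)^\ell .
\]
Its total space is irreducible, and
\begin{equation}\label{eq:E}
\dim E_j=j(d-j)+2(r-j)(d-r)+r(u+v)+jw .
\end{equation}

\begin{lemma}\label{lem:bundle}
The image of $E_j\to(\CC^d)^\ell$ is $Z_j$. Hence $Z_j$ is irreducible.
\end{lemma}

\begin{proof}
The image lies in $Z_j$ because $\dim(W_1+W_2)\le2r-j$. Conversely, let $y\in Z_j$.
Since $2r-j\le d$, some space $W$ of dimension $2r-j$ contains all the $y_c$. Inside
$W$, choose $r$-dimensional spaces $W_1\supseteq\Span y_A$ and $W_2\supseteq\Span y_B$.
Then $W_1\cap W_2$ has dimension at least $j$ and contains $\Span y_{A\cap B}$, which has
dimension at most $j$. Choose $K$ of dimension $j$ between the two.
\end{proof}

\begin{lemma}\label{lem:test}
There is $y\in Z_j\cap F_S$ with $\rk y=2r-j$ and $\rk y_{A\cap B}=\min(j,w)$. Moreover,
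$Z_j\subseteq\overline{F_S}$ and $\dim Z_j=\dim E_j$.
\end{lemma}

\begin{proof}
Since $2r-j\le d$, there is a triple with $W_1\cap W_2=K$. Take a general $y$ in its
fiber. Then $\rk y_{A\cap B}=\min(j,w)$. As $v+\min(j,w)\ge r$, the tuple $y_A$ spans
$W_1$. Likewise $y_B$ spans $W_2$, so $\rk y=2r-j$. No $y_c$ is zero, because
$j\ge\min(1,w)$. As $j<r$, we have $y_c\notin K$ for $c\notin A\cap B$, so $A$ and $B$
are flats. Thus $y\in F_S$.

Since $Z_j\subseteq N_S$, the set $Z_j\cap F_S$ is open in $Z_j$. It is nonempty and
hence dense. Finally, the conditions $\rk y_A=\rk y_B=r$ and $\rk y=2r-j$ define a
nonempty open subset of $Z_j$. Each of its points has a single preimage in $E_j$, given
by $W_1=\Span y_A$, $W_2=\Span y_B$ and $K=W_1\cap W_2$. So the dimensions agree.
\end{proof}

\subsection{Identifying the components}

\begin{proposition}\label{prop:FS}
The components of $\overline{F_S}$, listed without repetition, are the $Z_j$ with
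$j\in\mathcal M(S)$.
\end{proposition}

\begin{proof}
Let $y\in F_S$ and $j=\dim(\Span y_A\cap\Span y_B)$. Then
\[
2r-j=\rk y\le d,\qquad j\ge\rk y_{A\cap B}\ge\max\{\min(1,w),\,r-u,\,r-v\}.
\]
Also $j<r$: otherwise the flats $A$ and $B$ would have the same span, giving
$A=B=[\ell]$ and $S=\emptyset$. So $x(S)\le j\le r-1$ and $y\in Z_j$. With
Lemma~\ref{lem:test}, this shows that $\overline{F_S}$ is the union of the irreducible
sets $Z_j$ for $x(S)\le j\le r-1$.

For $j,j'$ in this range,
\[
Z_j\subseteq Z_{j'}\iff\min(j,w)\le j'\le j .
\]
Indeed, the point of Lemma~\ref{lem:test} gives the forward implication,
and~\eqref{eq:Z} gives the converse. So $Z_j$ lies in some $Z_{j'}$ with $j'\ne j$
exactly when $j>w$ and $j>x(S)$. The indices that remain form $\mathcal M(S)$. Note that
if $x(S)>w$, then $x(S)=2r-d\le r-1$, so $x(S)$ does lie in the range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
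By Theorem~\ref{A} and Proposition~\ref{prop:FS}, the components other than
$V_\emptyset$ are the $\Lambda_S\cdot Z_j$ with $j\in\mathcal M(S)$. If $\gamma$ vanishes
on $S$ and has columns of rank at most one, then the rank of $\Gamma_D$ at $\gamma$ is
the maximum of $\rk(\gamma_T)_D$ over all $S$-representatives $T$. So
Lemma~\ref{lem:lift} and~\eqref{eq:Z} give $\Lambda_S\cdot Z_j=V(J_{S,j})$. Its dimension
is $\dim E_j+\ell-(u+v)$, which expands to~\eqref{eq:dim}.
\end{proof}

\section{Dimension of \texorpdfstring{$V_\Delta$}{VDelta} for
\texorpdfstring{$k=2$}{k=2}}\label{sec:dim}

We now find the components of largest dimension. Put $p=\max(0,2r-\ell)$ and $q=2r-d$;
both are at most $r-1$. The two cases in the definition of $\delta$ combine into
$\delta=r(2d-2r+\ell)-p(d-t)$. By~\eqref{eq:empty},
\begin{equation}\label{eq:diff}
\delta-\dim V_\emptyset=
\begin{cases}
r(d-r)-\ell&\text{if }\ell\ge2r,\\
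(d-t)(\ell-t)+d-1-\ell&\text{if }\ell\le2r.
\end{cases}
\end{equation}
An admissible set has $w=|A|+|B|-\ell\ge p$, and we call it \emph{tight} if $w=p$. For
$\ell\ge2r$ this means that $A$ and $B$ are disjoint, and for $\ell\le2r$ it means that
$|A|=|B|=r$. Tight sets exist and are nonempty. They have $x(S)=\max(p,q)$, and hence
$\mathcal M(S)=\{\max(p,q)\}$.

\begin{proposition}\label{prop:top}
Every component $V(J_{S,j})$ has dimension at most $\delta$. If $S$ is tight, its
dimension is $\delta$. If $S$ is not tight, its dimension is less than $\dim V_\Delta$.
\end{proposition}

\begin{proof}
Substituting $u+v=\ell-w$ in~\eqref{eq:dim} gives
\begin{align*}
\dim V(J_{S,j})&=r(2d-2r+\ell)-j(j-q)-w(r-1-j)\\
&=\delta-(j-p)(j-q)-(w-p)(r-1-j).
\end{align*}
All four factors in the last line are nonnegative; for $j\ge p$, use
$j\ge r-u\ge2r-\ell$. This proves the first two claims.

Suppose that $w>p$ and that the dimension is $\delta$. Then $j=r-1$ and $j\in\{p,q\}$.
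If $j=p=0$, then $j\ge\min(1,w)$ gives $w=0$. If $j=p>0$, then $u,v\ge r-j=\ell-r$ gives
$w\le p$. Both contradict $w>p$. So $q=r-1$, that is, $d=t$, and~\eqref{eq:diff} gives
$\delta-\dim V_\emptyset=r-\ell<0$.
\end{proof}

Together with~\eqref{eq:empty}, this proves Theorem~\ref{C}(2).

\section{Degree of \texorpdfstring{$V_\Delta$}{VDelta} via the
Grassmannian}\label{sec:degree}

We compute $\deg V_\emptyset$ for all $k$ and then deduce $\deg V_\Delta$ for $k=2$. The
degree of an affine cone means that of its projectivization. For
$m\in\mathbb Z_{\ge0}^\ell$, let $\kappa_m$ be the number of semistandard Young tableaux
of content $m$ whose shape is the rectangle with $r$ rows and $d-r$ columns. We write
$\mathsf c$ for the total Chern class and use three standard facts.

\begin{itemize}
\item[(a)] \emph{Segre classes} \cite[\S\S3.1--3.2]{FultonIT}. Let $E$ be a vector bundle
of rank $e$ on a smooth projective variety, let $\pi$ be the projection from its bundle
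of lines $\PP(E)$, and let $\xi$ be the first Chern class of $\mathcal O(1)$. Then
$\pi_*(\xi^{e-1+n})$ is the degree $n$ part of $\mathsf c(E)^{-1}$, and is zero for $n<0$.
\item[(b)] \emph{Pieri's rule} \cite[\S14.7]{FultonIT}. The tautological subbundle
$\mathcal W$ on $\Gr(r,d)$ has $\mathsf c(\mathcal W)^{-1}=\sum_n\sigma_n$, the sum of the
special Schubert classes. Multiplication by $\sigma_n$ adds a horizontal strip of $n$
boxes in all possible ways, so $\int\sigma_{m_1}\cdots\sigma_{m_\ell}=\kappa_m$.
\item[(c)] \emph{The Jacobi--Trudi identity} \cite[\S6.1]{FultonYT}. For
$z=(z_1,\dots,z_\ell)$, we have $\sum_m\kappa_mz^m=\det[h_{d-r-a+b}(z)]_{a,b=1}^r$.
\end{itemize}

\subsection{The degree of \texorpdfstring{$V_\emptyset$}{Vempty}}

In this subsection we also allow $\ell=r$. The proof of~\eqref{eq:empty} applies
unchanged in that case.

\begin{proposition}\label{prop:deg}
For every $k\ge1$,
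\[
\deg V_\emptyset=\sum_m\kappa_m\prod_{c=1}^{\ell}\binom{r+m_c+k-2}{k-1}.
\]
\end{proposition}

\begin{proof}
Let $P$ be the fiber product of $\ell$ copies of $\PP(\mathcal W)$ over $\Gr(r,d)$. A
point of $P$ is an $r$-dimensional space $W$ with lines $L_1,\dots,L_\ell\subseteq W$.
The arrays with $\gamma_{ic}\in L_c$ form the vector bundle
$E=\bigoplus_cL_c^{\oplus k}$ on $P$. By~\eqref{eq:empty}, $E$ maps onto $V_\emptyset$.
An array in $U_\emptyset$ determines $W$ and the $L_c$, so $\PP(E)\to\PP(V_\emptyset)$
is birational. It pulls the hyperplane class back to $\xi$. Writing
$\mathsf c(L_c)=1-\xi_c$, we get from (a)
\[
\deg V_\emptyset=\int_P\mathsf c(E)^{-1}=\int_P\prod_c(1-\xi_c)^{-k}
=\int_P\prod_c\sum_{n\ge0}\binom{n+k-1}{k-1}\xi_c^{\,n}.
\]
Now push forward to $\Gr(r,d)$, one factor at a time. By (a) and (b), this replaces
$\xi_c^{\,r-1+m_c}$ by $\sigma_{m_c}$ and kills the powers below $r-1$. Integrating by
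(b) gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(4)]
We first check that
\begin{equation}\label{eq:schur}
\mathcal G(z)=(z_1\cdots z_\ell)^r\sum_m\kappa_mz^m .
\end{equation}
Let $e_s$ be the elementary symmetric polynomials. Multiplying the series
$\sum_nh_n(z)\tau^n=\prod_c(1-z_c\tau)^{-1}$ by $\prod_{c<b}(1-z_c\tau)$ gives
\[
h_{d-a}(z_b,\dots,z_\ell)
=\sum_{s=1}^{b}h_{d-a-s+1}(z)\,(-1)^{s-1}e_{s-1}(z_1,\dots,z_{b-1}).
\]
So the matrix in $\mathcal G$ is the product of $[h_{d-a-s+1}(z)]_{a,s=1}^r$ and a
triangular matrix with diagonal entries $(-1)^{b-1}z_1\cdots z_{b-1}$. The first factor
is the matrix in (c) with its columns reversed. The two signs $(-1)^{r(r-1)/2}$ cancel,
and the diagonal contributes $\prod_{c<r}z_c^{r-c}$. This proves~\eqref{eq:schur}.

For $k=2$, Proposition~\ref{prop:deg} reads
$\deg V_\emptyset=\sum_m\kappa_m\prod_c(r+m_c)$. By~\eqref{eq:schur}, this is the stated
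derivative. If $d=t$, the rectangle is a single column of $r$ boxes. There are then
$\binom{\ell}{r}$ tableaux, and each contributes $(r+1)^rr^{\ell-r}$.
\end{proof}

The case $k=1$ recovers a formula of Herzog and Trung~\cite{HT}.

\begin{corollary}\label{cor:HT}
For $n\ge r$, the variety of $d\times n$ matrices of rank at most $r$ has degree $D(n)$.
\end{corollary}

\begin{proof}
Take $k=1$ and $\ell=n$. The degree is $\sum_m\kappa_m=\mathcal G(1,\dots,1)$, and
$h_{d-a}(z_b,\dots,z_n)$ has $\binom{d+n-a-b}{d-a}$ terms.
\end{proof}

\subsection{The degree formula}

\begin{proof}[Proof of Theorem~\ref{C}(3)]
The degree of $V_\Delta$ is the sum of the degrees of its components of largest
dimension. By Proposition~\ref{prop:top} and~\eqref{eq:diff}, it suffices to show that
the components with $S$ tight have total degree $\alpha$ if $\ell>2r$, and $\beta$ if
$\ell\le2r$. Recall that the degree of a product of cones is the product of their
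degrees, since Hilbert series multiply.

Let $S$ be tight and $j=\max(p,q)$. Then $j\ge w$ and $2r-j=\min(2r,\ell,d)$, so the last
two conditions in~\eqref{eq:Z} follow from the first two. The component is therefore
$\Lambda_S\cdot N_S$.

If $\ell>2r$, then $A$ and $B$ partition $[\ell]$, with $r\le u=|B|\le\ell-r$. The
component is the product of the varieties of $d\times u$ and $d\times(\ell-u)$ matrices
of rank at most $r$. It has degree $D(u)D(\ell-u)$ by Corollary~\ref{cor:HT}. Summing
over $B$ gives $\alpha$.

If $\ell\le2r$, then $|A|=|B|=r$, so $N_S=(\CC^d)^\ell$. The component is the product of
a linear space and $p$ copies of the cone over the Segre variety
$\PP^1\times\PP^{d-1}$, which has degree $d$. There are $\binom{\ell}{r}\binom{r}{p}$
choices of $A$ and $A\cap B$, so the total is $\beta$.
\end{proof}

\begin{example}
Let $k=2$, $t=4$ and $d=\ell=5$. Then $\delta=\dim V_\emptyset=26$, and the $30$ tight
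sets give $\beta=150$. The nonzero $\kappa_m$ are $1$, $1$ and $2$, for the permutations
of $(2,2,2,0,0)$, $(2,2,1,1,0)$ and $(2,1,1,1,1)$ respectively. Hence
\[
\deg V_\emptyset=10\cdot1125+30\cdot1200+2\cdot5\cdot1280=60050,
\qquad\deg V_\Delta=60200 .
\]
\end{example}

\end{document}
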